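# The stationary occupancy of a totally asymmetric simple exclusion process with finite resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a totally asymmetric simple exclusion process (TASEP) fed from a finite pool, in the regime where feedback on the entry rate localizes a shock. Cook and Zia described this regime by an approximate domain wall theory. We determine the stationary probability that a lattice of $L$ sites holds $n$ particles, with relative error $(\ln L)^C/L$, uniformly on an interval of values of $n$ whose length is proportional to $L$. The large deviation function and its prefactor are explicit, and the former differs from the domain wall prediction. We also prove that, given the occupancy, the densities at the entrance and exit are $\beta$ and $1-\alpha_{\rm eff}$, rather than the values $\alpha_{\rm eff}$ and $1-\beta$ assumed by that theory.

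## 1. Introduction

The open TASEP is one of the few driven many-particle systems whose stationary state is known. For constant entry and exit rates, its weights are matrix products [1]. This solution gives the phase diagram and the large deviations of the density [2]. It also underlies recent sharp approximations of the measure in the shock region [3].

In models of traffic and protein synthesis, the particles come from a finite pool, so the entry rate falls as the lattice fills [4, 5]. No matrix solution is then known. Cook and Zia [6] showed that this feedback can localize a shock. By letting the hopping rates of domain wall theory [7] depend on the position of the wall, they obtained a product formula for the stationary distribution. Later work treats competing lattices [8], power spectra [9], threshold feedback [10] and crowded reservoirs [11], by means of domain wall, mean-field or linearized theories and simulation.

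Here we replace the approximate formula of [6] by an asymptotically exact law for the occupancy, the variable that drives the feedback. The law covers typical values and exponentially rare ones with the same relative accuracy. We know of no earlier determination of its exponent or prefactor when the entry rate depends on the occupancy.

The closest exact results concern a constant entry rate $a$. For $\beta<\rho<1-a$, Derrida, Lebowitz and Speer [2, §3.6] found that the rate function of the overall density $\rho$ is linear, and that the optimal profile has densities $\beta$ and $1-a$. Their slope is the integrand in (3) below. It can also be read off from the current fluctuations computed by de Gier and Essler [12]. Our proof uses the two-line representation of Bryc and Zatitskii [13] and the backward paths developed by Ferrari and collaborators [14].

Section 2 defines the model and recalls the earlier predictions. Section 3 states and proves the result. Section 4 gives a summary and the remaining questions.

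## 2. Model definition and previous findings

Sites $i=1,\dots,L$ have occupations $\tau_i\in\{0,1\}$, and $N=\sum_i\tau_i$. Particles hop to an empty right neighbour at rate 1 and leave site $L$ at rate $\beta$. They enter an empty site 1 at rate $\alpha_{\rm eff}=a(N/L)$. The empty lattice can be reached from every configuration, so there is a unique stationary law $P$. We write $J(r)=r(1-r)$.

We assume throughout that $0<\beta<1/2$, that $a:[0,1]\to[0,1]$ is nonincreasing, and that it is smooth near a point $\rho_*$ with

$$a(\rho_*)=\beta,\qquad \beta<\rho_*<1-\beta,\qquad \kappa:=-a'(\rho_*)>0. \tag{1}$$

The model of [5, 6] with $\beta<\alpha\le1$ has $a(\rho)=\alpha\tanh[(\rho_{\rm tot}-\rho)_+/(1-\beta)]$. For it, (1) describes the branch on which the shock is localized.

The generalized domain wall (GDW) theory of [6] places a wall at $k=yL$, with density $a$ on its left and $1-\beta$ on its right. The wall position and $\rho=N/L$ determine each other through $\rho=ay+(1-\beta)(1-y)$, where $a=a(\rho)$. The predicted ratio $P^*(k+1)/P^*(k)$ is $J(\beta)/J(a)$ to leading order. The theory therefore gives $N$ a law of the form $e^{-LI_{\rm GDW}(\rho)}$, with

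$$I_{\rm GDW}'(\rho)=\frac{1-y\,a'(\rho)}{1-a-\beta}\,\ln\frac{J(\beta)}{J(a)}. \tag{2}$$

The later Langevin treatment [9] describes $N$ as a noisy harmonic oscillator, which addresses Gaussian fluctuations only.

## 3. Occupancy distribution for constrained TASEP

### 3.1. The result

Define

$$I(\rho)=\int_{\rho_*}^{\rho}\ln\frac{\beta\,(1-a(v))}{a(v)\,(1-\beta)}\,dv. \tag{3}$$

**Theorem.** *Under the assumptions of Section 2, there are $\varepsilon,C>0$ such that the following holds as $L\to\infty$, uniformly in $n$ with $|n/L-\rho_*|\le\varepsilon$. With $\rho=n/L$ and $a=a(\rho)$,*

$$P(N=n)=\sqrt{\frac{\kappa}{2\pi L}}\;\frac{1-a-\beta}{\sqrt{(1-2\beta)(1-2a)\,a(1-a)}}\;e^{-LI(\rho)}\left[1+O\!\left(\frac{(\ln L)^C}{L}\right)\right]. \tag{4}$$

*Given $N=n$, the joint law of the first and last $\lfloor\ln L\rfloor$ sites is within $O((\ln L)^C/L)$ in total variation of a product measure. This measure has density $\beta$ at the entrance and $1-a$ at the exit. Finally, $P(|N/L-\rho_*|>\varepsilon)$ is exponentially small in $L$.*

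The two main assertions are linked by the exact balance

$$a(n/L)\,P(N=n,\tau_1=0)=\beta\,P(N=n+1,\tau_L=1).$$

Inserting the stated densities gives (3). The prefactor comes from corrections of order $1/L$, accumulated over order $L$ values of $n$.

The exponents (2) and (3) disagree already in their curvature at $\rho_*$. We have $I''=\kappa/J(\beta)$, while $I''_{\rm GDW}=(1+\kappa y_*)I''$, where $y_*=(1-\beta-\rho_*)/(1-2\beta)$. The main example in [6] has $\alpha=3/4$, $\beta=1/4$ and $\rho_{\rm tot}=0.8$. There $\kappa=8/9$ and $1+\kappa y_*\approx1.37$.

Formula (4) also fixes the mean occupancy to within $o(1)$ particles. Let $\mathcal A(\rho)$ be its prefactor. Laplace's method gives $\langle N\rangle-\rho_*L\to\mathcal A'/(\mathcal AI'')-I'''/(2I''^2)$, evaluated at $\rho_*$. The error in (4) contributes only $O((\ln L)^C/\sqrt L)$. Since $\mathcal A'/\mathcal A=\kappa(1-2\beta)/(2J(\beta))$ and $I'''=-a''/J(\beta)+\kappa^2(1-2\beta)/J(\beta)^2$,

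$$\langle N\rangle=\rho_*L+\frac{J(\beta)\,a''(\rho_*)}{2\kappa^2}+o(1). \tag{5}$$

In the example above, the correction is $-3/32$.

To prove the theorem, we replace the lattice by two short segments, one at each end, coupled only through $N$. We construct a nearly stationary measure for this reduced chain, and then transfer it to the lattice with small *relative* errors. Below, $L$ is large and the positive constants $c,C$ may change from line to line.

### 3.2. Heights and backward paths

A *lane* of length $\Lambda$ is a TASEP on sites $1,\dots,\Lambda$ with unit bulk rate. Its input and output rates lie in $[0,1]$ and may vary in time. The lattice is a lane. So are its holes, read from right to left, with input rate $\beta$.

Give each bond $x=0,\dots,\Lambda$ a unit-rate Poisson process of marks, with independent uniform labels in $[0,1]$. A mark is *active* if its label is at most the current rate of its bond. The height $h_x$ increases by one at each jump across bond $x$, and $h_{x-1}-h_x$ is the occupation of site $x$. At an active mark,

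$$h_x\to\min(h_x+1,\;h_{x-1},\;h_{x+1}+1), \tag{6}$$

with missing neighbours omitted. This rule is monotone and commutes with adding a constant. Hence a bound on the height difference of two copies with the same active marks persists in time. On the lattice we write $A=h_0$ and $B=h_L$, so that $N=A-B$.

A *backward path* starts at $(x,t)$ and runs backward in time. It stays on its bond until it meets an active mark at which the jump was blocked. It then moves to a neighbouring bond that realizes the minimum in (6). At that instant we regard it as occupying both bonds.

Let $h'$ be another height function. Suppose that, among the marks met by a path of $h$, those active for $h'$ are also active for $h$. Then **$h-h'$ is nondecreasing along the path in forward time**. Indeed, a jump of $h$ cannot lower the difference. If $h_x$ is blocked by bond $y$, then $h_x-h_y$ has its largest possible value, so $h_x-h'_x\ge h_y-h'_y$. We call this the path inequality.

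**Lemma 1.** *Fix $r\in(0,1)$, $\gamma>0$ and $K\ge1$, and let $1\le u\le K\Lambda$. There is an event of probability at most $Ce^{-cu}$, depending only on the marks in $[-u,0]$ and on independent extra randomness, outside which the following hold for all $-u\le s\le t\le0$.*

*(a) If $r\le1/2$ and the input rate is at most $r$ during $[s,t]$, then*
$$h_0(t)-h_0(s)\le J(r)(t-s)+\gamma u.$$

*(b) Let a backward path pass through $(x,t)$ and $(y,s)$, with $x,y\le Ku$. Strictly between these times, suppose that the input rate is at least $r$ whenever the path is at bond $0$, and that the output rate is at least $1-r$ whenever it is at bond $\Lambda$. Then*
$$h_x(t)-h_y(s)\ge J(r)(t-s)+r(y-x)-\gamma u.$$

*Proof.* Heights increase in time, so it suffices to control the comparison processes below at integer times and take a union bound.

(a) The stationary current of a lane of length $k$, with input $r$ and output 1, tends to $J(r)$ as $k\to\infty$ [1]. Fix $k$ for which it is below $J(r)+\gamma/2$. By monotonicity, $h_0(t)-h_0(s)$ is at most the number of entries into this lane, started at time $s$ from the same heights. That number is within $k$ of the number for a stationary copy started at $-u$. The copy is a fixed finite irreducible Markov chain, so its counts concentrate exponentially.

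(b) Let $h'$ be the stationary lane of length $\Lambda$ with input $r$ and output $1-r$, started at $-u$. Its occupations $\tau'$ are independent Bernoulli($r$) variables at each time. By the path inequality, it suffices to keep $h'_x(t)$ within $\gamma u/2$ of $h'_0(-u)+J(r)(t+u)-rx$. Hoeffding's inequality controls the dependence on $x$.

For the dependence on $t$, take $k=\lfloor c'u\rfloor<\Lambda$ with $c'$ small. The increment of $h'_0$ is within $k$ of the average increment of $h'_1,\dots,h'_k$. This average is the time integral of $\bar\jmath=k^{-1}\sum_{x\le k}\tau'_x(1-\tau'_{x+1})$, plus a martingale with jumps $1/k$ at rate at most $k$. Jensen's inequality in time, stationarity and Hoeffding's lemma give
$$E\exp\Big(z\int_{-u}^t(\bar\jmath-J(r))\Big)\le e^{Cz^2u^2/k}\le e^{C'z^2u}.$$
Both parts therefore concentrate exponentially. ∎

**Lemma 2.** *For each $\epsilon>0$, $P(|N/L-\rho_*|>\epsilon)\le Ce^{-cL}$.*

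In the stationary process, $N$ enters any set as often as it leaves it, and it jumps at rate at most 2. So any such one-sided or two-sided bound extends to all times in an interval of length $O(L)$.

*Proof.* We may take $\epsilon$ small. Apply Lemma 1 with $u=KL$, $K$ large, and finitely many values of $r$. The signs $\lesssim,\gtrsim$ allow errors that can be made an arbitrarily small multiple of $L$ once $K$ is fixed. Part (a), applied to holes, gives
$$B(t)-B(s)\lesssim J(\beta)(t-s). \tag{7}$$

*Lower bound.* Choose $r\in(\beta,1/2)$ with $r\le a(\rho_*-\epsilon/2)$ and $J(r)\le J(\rho_*)$. Follow a backward path from $(0,0)$. Stop it when it is at bond $L$, or at bond 0 with $N\ge(\rho_*-\epsilon/2)L$, or at time $-u$. Let $s$ be the stopping time. Until then, the input rate is at least $r$ whenever the path is at bond 0.

- If it stops at bond 0, then (b) and (7) give $N(0)\gtrsim N(s)\gtrsim(\rho_*-\epsilon/2)L$.
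- If it stops at bond $L$, use (b) with density $\rho_*$ on its crossing of the lattice, and with density $r$ on the remainder. Then $A(0)-B(s)\gtrsim\rho_*L+J(r)|s|$, so $N(0)\gtrsim\rho_*L$.
- If $s=-u$, then $N(0)\gtrsim(J(r)-J(\beta))KL$. This is impossible for large $K$.

*Upper bound.* Apply the lower bound with a much smaller $\epsilon$. We may then assume that the input rate on $[-u,0]$ exceeds $\beta$ by as little as we wish, so $A(t)-A(s)\lesssim J(\beta)(t-s)$. Follow a backward path from $(L,0)$.

Suppose it visits bond 0, the latest such time being $s\ge-u$. Use (b) with density $\rho_*$ on the crossing and $1-\beta$ afterwards. This gives $B(0)-A(s)\gtrsim J(\beta)|s|-\rho_*L$, hence $N(0)\lesssim\rho_*L$.

Suppose instead that it avoids bond 0. It must visit bond $L$ at some $s_0\in[-u,-u/2]$. Otherwise (b) with density $1/2$ would give $B(-u/2)-B(-u)\gtrsim u/8-3L/2$, contradicting (7). Now (b) gives $B(0)-B(s_0)\gtrsim J(\beta)|s_0|$. Subtracting (7), we get $B(0)-B(s)\gtrsim J(\beta)|s|$ for every $s\in[-u/2,0]$.

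Let $s$ be the last time in this interval at which $N\le(\rho_*+\epsilon/2)L$, or $-u/2$ if there is none. After $s$, the input rate is at most some fixed $r<\beta$. Thus $N(0)-N(s)\lesssim-(J(\beta)-J(r))|s|$. For large $K$ this forces such a time to exist, and gives $N(0)\lesssim(\rho_*+\epsilon/2)L$. ∎

From now on, fix $\beta<r_1<r_0<1/2$ with $J(r_1)<J(\rho_*)$, and put $\ell=\lceil(\ln L)^2\rceil$. Note that $e^{-c\ell}$ is smaller than every power of $1/L$.

**Lemma 3.** *There is a constant $K_0$ with the following property. Consider a lane of length $\ell$ with input rate at most $r_1$ and output rate at least $1-r_0$. Outside an event of probability $Ce^{-c\ell}$, of the kind in Lemma 1 with $u=K_0\ell$, every backward path from time 0 visits bond 0 during $[-K_0\ell,0]$. Paths starting at $x\le\sqrt\ell$ reach bond 0 before bond $\ell$.*

*Proof.* Let a path from $(x,0)$ avoid bond 0 during $(s,0)$ and pass through $(y,s)$. Lemma 1(b) with $r_0$ and Lemma 1(a) with $r_1$ give
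$$(J(r_0)-J(r_1))\,|s|\le x+y+2\gamma u.$$
For $K_0$ large and $\gamma$ small, this excludes $s=-K_0\ell$. If $y=0$ and $x\le\sqrt\ell$, it gives $|s|\le\ell/3$. To reach bond $\ell$ in that time, the path needs about $\ell$ marks on successive prescribed bonds. The probability of this is a tail of a Poisson($\ell/3$) variable, which is exponentially small. ∎

We will use this through the following **meeting rule**. Let two lanes have the same active marks on the bonds below $\ell$. Suppose that, in each lane, a path from $(x,0)$ reaches bond 0 before bond $\ell$. The path of $h$ from $(x,0)$ must meet the path of $h'$ from $(0,0)$, since paths make nearest-neighbour moves and marks never coincide. Applying the path inequality to both gives $h_x-h'_x\ge h_0-h'_0$ at time 0. Exchanging the lanes gives equality. If this holds for all $x\le k$, the lanes agree on their first $k$ sites.

For two copies of the same lane, the condition about bond $\ell$ is unnecessary. Under the hypotheses of Lemma 3, they therefore *coalesce* within time $K_0\ell$ with probability $1-Ce^{-c\ell}$. This is a uniform version of the known linear mixing in the low density phase [15].

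### 3.3. Reduction to the two ends

Let $\delta>0$ be small, with $2\delta<r_1-\beta$. Its final restriction appears in Section 3.6. Choose $\varepsilon_1$ with $6\varepsilon_1<J(\rho_*)-J(r_1)$, such that $a$ is smooth, $|a-\beta|\le\delta/2$ and $a'\le-\kappa/2$ on $[\rho_*-\varepsilon_1,\rho_*+\varepsilon_1]$. Put
$$W=\{n:|n/L-\rho_*|\le\varepsilon_1\},\qquad W'=\{n:|n/L-\rho_*|\le\varepsilon_1/2\}.$$
Extend $a$ from this interval to a smooth nonincreasing function $\hat a$ on $\mathbb R$, constant near $\pm\infty$, with $|\hat a-\beta|\le\delta$. Write $a_n=\hat a(n/L)$.

The *reduced chain* has states $X=(\zeta,n,\xi)$ and generator $\mathcal L$. Here $n\in\mathbb Z$ is called the level, and $\zeta,\xi$ are lanes of length $\ell$:

- The lane $\zeta$ has input rate $a_n$ and output rate $1-\beta$. Each input raises $n$ by one.
- The lane $\xi$ has input rate $\beta$ and output rate $1-a_{n+|\xi|}$, where $|\xi|=\sum_y\xi_y$. Each input lowers $n$ by one.

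We also run two such lanes alongside the true lattice, using the true $N$ in their rates. The lane $\zeta$ uses the marks of bonds $0,\dots,\ell$. The lane $\xi$ represents holes and uses the marks of bonds $L,\dots,L-\ell$. Take a stationary law of this joint finite chain, again denoted by $P$.

Let $\mathcal B$ be the event that $N\notin W$, or that $\zeta_y\ne\tau_y$ or $\xi_y\neq1-\tau_{L+1-y}$ for some $y\le\sqrt\ell$. Outside $\mathcal B$, the transition rates of $(\zeta,N,\xi)$ are exactly those of the reduced chain.

**Lemma 4.** *There are $c_0,c_1>0$, with $c_0$ independent of $\delta$ and $\varepsilon_1$, such that $P(N\notin W')\le e^{-c_1L}$ and*
$$P(\mathcal B,N=n)\le Ce^{-c_0\ell}\sum_m e^{-c_0|n-m|}P(N=m)+e^{-c_1L}. \tag{8}$$

*Proof.* Take $K$ large. By Lemma 2, at a cost exponentially small in $L$, we may assume that $N\in W'$ throughout $[-KL,0]$. At a similar cost, no path from a bond $x\le\sqrt\ell$ reaches bond $L$ within time $L/3$. We treat the left end. The right end is identical, with holes in place of particles and $1-\rho_*$ in place of $\rho_*$.

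Lemma 3 controls the paths of $\zeta$. By the meeting rule, it remains to show that lattice paths from $(x,0)$, $x\le\sqrt\ell$, reach bond 0 before bond $\ell$. Follow such a path until it hits bond 0 or $L$, or until time $-KL$. Let $s$ be the stopping time. If $|s|\le\ell/3$, we are done by the Poisson bound in Lemma 3.

Otherwise apply Lemma 1 with $u=\lceil|s|\rceil$. Outside its exceptional events, $A(0)-A(s)\le J(r_1)|s|+\gamma u$. There are three cases.

- If the path hits 0, then (b) with $r_0$ gives $(J(r_0)-J(r_1))|s|\le\sqrt\ell+2\gamma u$.
- If $s=-KL$, the same inequality holds with $L$ added on the right.
- If the path hits $L$, then $|s|\ge L/3$. Using (b) with $\rho_*$ and $N(s)\le(\rho_*+\varepsilon_1)L$ gives $(J(\rho_*)-J(r_1))|s|\le\varepsilon_1L+\sqrt\ell+2\gamma u$.

All three are impossible for suitable $K$ and $\gamma$, chosen independently of $\delta$ and $\varepsilon_1$.

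Thus, apart from the discarded events, $\mathcal B$ implies an event $F_u$ for some integer $u\ge\ell/3$. Here $F_u$ is independent of $N(-u)$ and has probability at most $Ce^{-cu}$. Also $|N(0)-N(-u)|$ is at most the Poisson($2u$) number of marks on the two end bonds. The probability that $F_u$ occurs and this number is at least $k$ is bounded by
$$\min(Ce^{-cu},e^{4u-k})\le Ce^{-c'(u+k)}.$$
Summing over $u$ and $m=N(-u)$ proves (8). ∎

### 3.4. A nearly stationary measure

Let $b_r$ be the Bernoulli($r$) product measure on $\ell$ sites. Define
$$\frac{p_{n+1}}{p_n}=\frac{a_n(1-\beta)}{\beta(1-a_{n+1})},\qquad g(a)=\frac{1-a-\beta}{\sqrt{1-2a}},\qquad \pi(n)=\frac{p_n\,g(a_n)}{\sum_{m\in\mathbb Z}p_m\,g(a_m)}.$$
By the Euler–Maclaurin formula, for $n\in W$ the weight $p_n$ is proportional to $J(a_n)^{-1/2}e^{-LI(n/L)}[1+O(1/L)]$. Laplace's method then shows that $\pi(n)$ equals the main term of (4) times $1+O(1/L)$. Moreover, for all $n$,
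$$|\ln\pi(n+1)-\ln\pi(n)|\le C_0\delta, \tag{9}$$
where $C_0$ depends only on $\beta$.

We first reverse time with respect to $\nu(X)=p_n\,b_\beta(\zeta)\,b_{a_n}(\xi)$. If $q$ denotes the forward rates, the reversed rates are $\nu(X')q(X',X)/\nu(X)$. At a state of level $n$, write $a=a_n$ and $w=1+\xi_1+\dots+\xi_{\ell-1}$. In both lanes, particles now hop toward site 1 at rate 1. The end moves are as follows.

| Reversed move | Rate |
|---|---|
| $\zeta$ gains a particle at site $\ell$ | $\beta$ |
| $\xi$ gains a particle at site $\ell$ | $a(1-a_{n+w})/(1-a)$ |
| $\zeta$ loses a particle at site 1, and $n\to n-1$ | $(1-a)R_-$ |
| $\xi$ loses a particle at site 1, and $n\to n+1$ | $(1-\beta)R_+$ |

Here $R_-=b_{a_{n-1}}(\xi)/b_{a}(\xi)$, and $R_+$ is the ratio $b_{a_{n+1}}/b_a$ on sites $2,\dots,\ell$ of $\xi$.

The function $U=(\nu\mathcal L)/\nu$ is the total reversed rate minus the total forward rate. The bulk terms telescope to $\zeta_\ell-\zeta_1$ and $\xi_\ell-\xi_1$. After adding the end terms, the lanes give leading contributions $\beta-a$ and $a-\beta$. These cancel, leaving exactly
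$$U=(1-a)\zeta_1(R_--1)+(1-\beta)\xi_1(R_+-1)+\frac{(a-a_{n+w})(a-\xi_\ell)}{1-a}.$$
Put $d_n=a_{n+1}-a_n=O(1/L)$, $S=\sum_{y\ge1}(\xi_y-a)$ and $S'=\sum_{y\ge2}(\xi_y-a)$. Expanding gives $U=d_nV_a+O(\ell^2/L^2)$, where
$$V_a=\frac{(1-\beta)\xi_1S'-(1-a)\zeta_1S}{J(a)}+\frac{w(\xi_\ell-a)}{1-a}. \tag{10}$$

Let $\mathcal L_a$ be the *frozen* reversed dynamics, obtained by setting every $a_m$ equal to $a$. It consists of two independent lanes, with (input, output) rates $(\beta,1-a)$ and $(a,1-\beta)$. Let $\mu_a$ be their joint stationary law.

**Lemma 5.** *Consider a stationary lane $\xi$ with input rate $r$ at site $\ell$ and output rate $1-s$ at site 1, where $r,s$ are within $2\delta$ of $\beta$. Up to errors $O(e^{-c\ell})$, the following hold.*

*(i) Its current is $J(r)$.*

*(ii) The mean of $\sum_{y\ge1}(\xi_y-r)$, and the mean of $\sum_{y\ge2}(\xi_y-r)$ given $\xi_1=1$, both equal*
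$$\sigma(r,s)=J(r)\left[\frac1{1-r-s}-\frac1{1-2r}\right].$$

*(iii) The mean of $w(\xi_\ell-r)$ is zero.*

*Proof.* Theorem 1.1 of [13], read from the exit, states that the stationary law is $b_r(\xi)H_\ell(\xi)/Z_\ell$. Here $Z_\ell$ normalizes, and
$$H_\ell(\xi)=E_\omega\,\theta^{\max_{0\le x\le\ell}\sum_{y\le x}(\xi_y-\omega_y)},\qquad\theta=\frac{s(1-r)}{r(1-s)},$$
with $\omega_y$ independent Bernoulli($1-r$) variables.

If $\xi_1=1$, the first step of the walk is nonnegative. Hence $H_\ell(1,\xi')=\frac{1-r}{1-s}H_{\ell-1}(\xi')$. So the current is $J(r)Z_{\ell-1}/Z_\ell$. Also, given $\xi_1=1$, the other sites have the stationary law for length $\ell-1$.

Now let $\xi$ have law $b_{r'}$, with $r'$ near $r$. The walk has negative drift, and its last step affects the maximum only if its endpoint is positive. Since $\theta=1+O(\delta)$, we get $E|H_\ell-H_{\ell-1}|\le e^{C\delta\ell-c\ell}$. This is exponentially small for small $\delta$. Also $Z_\ell\ge c$, because the maximum is zero with probability bounded below. This proves (i). It proves (iii) too, since $H_{\ell-1}$ and $w$ do not involve $\xi_\ell$.

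The same estimate shows that $EH_\ell$ and its derivative in $r'$ converge exponentially fast. The maximum of the infinite walk is geometric with ratio $z=rr'/((1-r)(1-r'))$, so the limit is $(1-z)/(1-\theta z)$. The mean in (ii) is $J(r)\,\partial_{r'}\ln EH_\ell$ at $r'=r$. Its limit is
$$\frac{\theta z}{1-\theta z}-\frac z{1-z}=\frac{rs}{1-r-s}-\frac{r^2}{1-2r}=\sigma(r,s).\qquad∎$$

We write $\epsilon_L$ for any bound of the form $C\ell^C/L$.

**Lemma 6.** *There is a measure $\tilde\nu(X)=\pi(n)\,b_\beta(\zeta)\,b_{a_n}(\xi)\,[1+O(\epsilon_L)]$ such that $|\tilde\nu\mathcal L|\le(\epsilon_L/L)\,\tilde\nu$ pointwise.*

*Proof.* By coalescence, for any function $F$ of the lanes, the equation
$$\mathcal L_a\phi=\mu_a(F)-F \tag{11}$$
has a solution vanishing on the empty configuration, with $\|\phi\|_\infty\le C\ell\|F\|_\infty$. Suppose $F$ and $\partial_aF$ are $O(\ell^C)$. Subtracting (11) for two values of $a$ and using the same bound shows that $\phi$ is Lipschitz in $a$, with constant $O(\ell^C)$.

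The frozen drift of the level is $j_a=(1-\beta)\xi_1-(1-a)\zeta_1$. Lemma 5 and the independence of the lanes give, up to $O(e^{-c\ell})$,
$$\mu_a(j_a)=J(a)-J(\beta),\qquad\mu_a(V_a)=\frac{\sigma(a,\beta)}{J(a)}\,(J(a)-J(\beta)).$$
Our choice of $g$ satisfies $g'/g=-\sigma(a,\beta)/J(a)$. Therefore $F_a=V_a+(g'/g)j_a$ has mean $O(e^{-c\ell})$. This cancellation is the origin of the prefactor in (4).

Let $\phi_a$ solve (11) for $F_a$, and put $f=g(a_n)(1+d_n\phi_{a_n})$. Let $\mathcal L^*$ be the reversed generator in the table. Since $d_{n\pm1}-d_n=O(L^{-2})$,
$$\frac{(\nu f)\mathcal L}{\nu}=\mathcal L^*f+Uf=g(a)\,d_n\,(\mathcal L_a\phi_a+F_a)+O(\ell^C/L^2)=O(\ell^C/L^2).$$
Take $\tilde\nu=\nu f/\sum_mp_mg(a_m)$. ∎

### 3.5. Loss of memory

Let $Q_t$ be the transition kernel of the reduced chain. Let $\tilde Q_t$ be the kernel of the chain with rates $\tilde\nu(X')q(X',X)/\tilde\nu(X)$. At level $n$, these are the frozen rates for $a=a_n$ times $1+O(\epsilon_L)$. Put $T=L\ell^4$. By Lemma 6 and the Feynman–Kac formula,
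$$\tilde\nu(X)\,Q_t(X,X')=\tilde\nu(X')\,\tilde Q_t(X',X)\,[1+O(\epsilon_L)],\qquad t\le T. \tag{12}$$

**Lemma 7.** *For any two initial states with levels in $W'$, the laws under $\tilde Q_T$ differ by at most $e^{-\ell^2}$ in total variation.*

*Proof.* Let $\psi_a$ solve (11) for $j_a$, and put $Y=n+\psi_{a_n}(\zeta,\xi)$. Then $|Y-n|\le C\ell$, and $Y$ has drift
$$J(a_n)-J(\beta)+O(\epsilon_L).$$
On $W\setminus W'$ this drift points inward. The martingale part has jumps $O(\ell)$ at total rate $O(\ell)$. By the exponential martingale inequality, the chain leaves $W$ before time $T$ with probability at most $\exp(-L/\ell^C)$.

*Bringing the levels close.* Run two copies independently, and let $D=|Y-Y'|$. On $W$, the function $J(a_n)$ decreases by at least $c/L$ per level. So $D$ has drift at most $-cD/L$ while $D\ge\Delta$, where $\Delta\ge\ell^2$ is a sufficiently large power of $\ell$. By concavity, $\ln D$ then has drift at most $-c/L$. With probability at least $1/2$, within time $CL\ln L$, either $D\le\Delta$ or a copy leaves $W$.

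*Making the copies equal.* Suppose $D\le\Delta$. For a time that is a power of $\ell$, both copies can be coupled to frozen chains with one common $a$, with failure probability $O(\epsilon_L)$. So it suffices to couple two frozen chains in such a time, with probability bounded below.

First use common marks for time $K_0\ell$. With probability $1-o(1)$ the lanes coalesce, and the levels then differ by at most $2\Delta$. Give the copy with the higher level extra input marks in its $\zeta$ lane. Use rate $s=1/(\Delta\ell^2)$ for a time $t_1=C_1\Delta/s$, where $C_1$ is a large constant.

The resulting excess number of exits from $\zeta$ is nonnegative. It is at most the number of extra marks, which is Poisson with mean $C_1\Delta$. By Lemma 5(i), its mean is
$$(J(\beta+s)-J(\beta))\,t_1+O(\ell)\ge cC_1\Delta.$$
For $C_1$ large, the Paley–Zygmund inequality shows that the excess exceeds $2\Delta$ with probability bounded below.

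With probability $1-o(1)$, the extra marks are more than $K_0\ell$ apart from each other and from the final time, and the lanes coalesce after each one. The level difference, observed at these coalescences, then decreases in steps of 0 or 1. Hence the copies coincide at some time with probability bounded below. Switch off the extra marks at that time.

The modified input clock has intensity between $\beta$ and $\beta+s$. Its relative entropy with respect to the original clock is $O(s^2t_1)=O(\ell^{-2})$. So the modification changes the law of that copy by $o(1)$ in total variation, and the original chains can also be coupled with probability bounded below.

There is time for at least $\ell^3$ attempts before $T$. The total failure probability is at most $e^{-c\ell^3}+2e^{-L/\ell^C}\le e^{-\ell^2}$. ∎

**Lemma 8.** *There is a function $G$ with $0\le G\le2$ such that, for every state $X$ at a level $m$, every set $E$ of states at a level $n\in W'$, and every $t\le T$,*
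$$Q_t(X,E)\le\min\!\left(1,\;e^{3C_0\delta\ell}\,\frac{\pi(n)}{\pi(m)}\right), \tag{13}$$
$$|Q_T(X,E)-G(X)\tilde\nu(E)|\le\epsilon_L\,\pi(n)+3\min\!\left(1,\;e^{-\ell^2/2}\,\frac{\pi(n)}{\pi(m)}\right). \tag{14}$$

*Proof.* Let $h$ and $\bar h$ be the heights of $\zeta$ and $\xi$, normalized so that $n=h_0-\bar h_0$. The two variable rates are $a_{h_0-\bar h_0}$, on bond 0 of $\zeta$, and $1-a_{h_0-\bar h_\ell}$, on bond $\ell$ of $\xi$. With the height of its own bond fixed, each rate is nondecreasing in all other heights. Common marks therefore preserve the order of the pair $(h,\bar h)$. The rates are also unchanged by adding one constant to all heights.

Two states at the same level can be given heights differing by at most $\ell$. Their levels then differ by at most $2\ell$ forever. Thus $Q_t(X,E)$ is at most the probability of being within $2\ell$ of level $n$ at time $t$, starting from any other state at level $m$. Average over those states with $\tilde\nu$, and use (12) and (9). This gives (13).

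Next, let $\bar Q(X)$ be the average of $\tilde Q_T(X',X)$, with $X'$ drawn from $\tilde\nu$ conditioned on its level being in $W'$. Put $G=\bar Q/\tilde\nu$. Since $\tilde\nu(W')=1+O(\epsilon_L)$, equation (12) gives $G\le2$.

For $X'\in E$, Lemma 7 gives $|\tilde Q_T(X',X)-\bar Q(X)|\le e^{-\ell^2}$. Also $\tilde\nu(X)\ge e^{-C\ell}\pi(m)$. Insert these bounds in (12) and sum over $X'\in E$. Since the left side of (14) is always at most 3, this proves (14). ∎

### 3.6. Proof of the theorem

Fix $\delta$ small enough that $6C_0\delta<c_0$. By (9), $\pi(n)\ge e^{-CL}$ for $0\le n\le L$. Choose $\lambda\in(0,1)$ so that $\pi(n)^\lambda\ge e^{-c_1L/4}$ on this range, and define
$$\varpi(n)=\pi(n)+e^{-c_1L/4}\pi(n)^\lambda,\qquad M=\max_{0\le n\le L}\frac{P(N=n)}{\varpi(n)}.$$
Then $M\ge1/2$ and $\varpi(n)\ge e^{-c_1L/2}$ for $0\le n\le L$. Since $\min(1,v)$ is at most both $v$ and $v^\lambda$, for every $z>0$ we have
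$$\varpi(m)\min\!\left(1,z\frac{\pi(n)}{\pi(m)}\right)\le\max(z,z^\lambda)\,\varpi(n). \tag{15}$$
By (9), $\varpi$ changes by a factor of at most $e^{c_0/6}$ per level. Lemma 4 therefore gives
$$P(\mathcal B,N=m)\le Ce^{-c_0\ell}M\varpi(m). \tag{16}$$

Now let $X=(\zeta,N,\xi)$ have its true stationary law. Let $E$ be a set of states at level $n\in W'$, and put $\Phi_t=Q_t(\cdot,E)$. The generator of the joint chain, applied to $\Phi_t(X)$, has mean zero. It agrees with $\mathcal L\Phi_t(X)$ outside $\mathcal B$. On $\mathcal B$, the two differ only through moves at the two end bonds, which change the level by at most one. By (13), (15) and (16),
$$|P(X\in E)-\langle\Phi_T(X)\rangle|=\left|\int_0^T\langle\mathcal L\Phi_t(X)\rangle\,dt\right|\le CTL\,e^{(3C_0\delta-c_0)\ell}M\varpi(n).$$
The right side is $O(L^{-3}M\varpi(n))$. Averaging (14), and using (15) again, we obtain
$$P(X\in E)=\bar G\,\tilde\nu(E)+O(\epsilon_L\pi(n))+O(L^{-3}M\varpi(n)), \tag{17}$$
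where $\bar G=\langle G(X)\rangle\le2$ does not depend on $n$ or $E$.

Take $E$ to be the whole level. For $n\in W'$, equation (17) gives $P(N=n)\le(C+CL^{-3}M)\varpi(n)$. For $n\notin W'$, we have $P(N=n)\le e^{-c_1L}\le\varpi(n)$. Hence $M\le C+CL^{-3}M$, and so $M$ is bounded. Summing (17) over the levels in $W'$ now gives $\bar G=1+O(\epsilon_L)$.

Finally, choose $\varepsilon<\varepsilon_1/2$ so small that $\pi(n)^{1-\lambda}\ge e^{-c_1L/4}$ whenever $|n/L-\rho_*|\le\varepsilon$. This is possible because $I$ is continuous and $I(\rho_*)=0$. On this interval $\varpi\le2\pi$, so (17) and Lemma 6 give, uniformly in $E$,
$$P(X\in E)=\pi(n)\big[(b_\beta\otimes b_{a_n})(E)+O(\epsilon_L)\big].$$
Taking the whole level proves (4). By (16), the first $\lfloor\ln L\rfloor$ sites of $\zeta$ and $\xi$ can be replaced by the true particles and holes at a negligible relative cost. This proves the conditional statement. The tail bound is Lemma 2. ∎

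## 4. Summary and outlook

For a TASEP with finite resources and a localized shock, we have obtained the stationary law of the occupancy on a macroscopic interval, including its prefactor. The result holds for any monotone feedback that is smooth near $\rho_*$ and satisfies (1). It corrects the exponent predicted by generalized domain wall theory, and it gives the order-one correction (5) to the mean occupancy.

The theorem also identifies an assumption of that theory which fails. Given an unusually full lattice, the entry rate is low, but the density at the entrance is still $\beta$. It is the density at the exit that rises, to $1-\alpha_{\rm eff}$.

Several questions remain. Our $\varepsilon$ is independent of $L$ but is not explicit, and we have not shown that (4) holds on the whole coexistence interval. We have not treated the case $\alpha=\beta$ of [6], where (1) fails, or the large deviations of the wall position itself. Extensions to particles covering several sites, and to several lattices sharing one pool, would bring the result closer to protein synthesis.
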